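\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Reduced ideals and L\'evy's law in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of reduced ideals in a number field of fixed degree $n\geq3$ has the order of magnitude of the class number times the regulator. No hypothesis is made on the field or on the zeros of its zeta function. The proof also improves Buchmann's lower bound for the period of an individual ideal class. For totally real cubic fields, and for almost all complex cubic fields, we obtain an asymptotic formula, which is an analogue of L\'evy's law for Voronoi's algorithm.
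\end{abstract}

\subjclass{11R29, 11R16, 11J70, 11N37, 11Y40, 37A17}
\keywords{Reduced ideals, relative minima, Voronoi's algorithm, regulator, L\'evy's constant, torus orbits}
\maketitle

\section{Introduction}\label{intro}

In a real quadratic field the period of a continued fraction counts the reduced ideals in a cycle, while the regulator measures the length of that cycle. L\'evy's theorem on generic continued fractions suggests that the ratio of regulator to period should be $\pi^2/(12\log2)$. After summing over the ideal classes this is asymptotically true, as a consequence of the equidistribution of closed geodesics; see \cite{duke, golubeva}. Reduced ideals exist in every number field, and they are the objects enumerated by the algorithms of Voronoi and Buchmann for units and class groups. For an account of the subject see \cite{schoof}.

Much less is known about their number in higher degree. Buchmann \cite{buchmann} gave upper and lower bounds for the period which differ by a power of the logarithm of the discriminant, and the bounds for the total number of reduced ideals in \cite[Section 7]{schoof} have a gap of the same kind. For complex cubic fields there are explicit upper bounds \cite{williams}, and a law of L\'evy's type has been suggested by computations in pure cubic fields \cite{wds}. Asymptotic formulas are available for generic lattices \cite{cc1} and on average over the integer lattices of a given determinant \cite{illarionov}. In this paper we close the gap for the total number of reduced ideals, in every number field. We then give the asymptotic formula in those cases where the ideal classes are known to equidistribute.

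\subsection{The number of reduced ideals}

Let $K$ be a number field of degree $n\geq3$ and signature $(r_1,r_2)$, and let $r=r_1+r_2-1$ be its unit rank. Write $D$ for the absolute value of the discriminant, $h$ for the class number, $R$ for the regulator and $w$ for the number of roots of unity. Unless otherwise indicated, implied constants depend only on $n$.

A nonzero element $\alpha$ of a fractional ideal $\fa$ is a {\em minimum} of $\fa$ if no nonzero $\gamma\in\fa$ satisfies $|\sigma(\gamma)|<|\sigma(\alpha)|$ for all embeddings $\sigma:K\rightarrow\CC$. A fractional ideal is {\em reduced} if $1$ is one of its minima. The {\em period} $\Pi(C)$ of an ideal class $C$ is the number of reduced ideals in $C$, and $\Pi(K)=\sum_C\Pi(C)$. In this notation Buchmann's bounds are
\begin{equation}\label{buch}
\frac{R}{(\log D)^r}\ll\Pi(C)\ll R .
\end{equation}
Our main result says that the upper bound gives the true order.

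\begin{thm}\label{order}
For every number field $K$ of degree $n\geq3$,
\begin{equation}\label{asymp}
\Pi(K)\asymp hR .
\end{equation}
Moreover, for every $T\geq1$ the number of ideal classes $C$ with $\Pi(C)<R/(2T^r)$ is $O(he^{-T/6})$.
\end{thm}

The second assertion is strong enough to say something about each class, the principal class included.

\begin{cor}\label{each}
Every ideal class satisfies
\begin{equation*}
\Pi(C)\gg\frac{R}{(\log 2h)^r}.
\end{equation*}
\end{cor}

Since $\log2h\ll\log D$, this contains the lower bound in (\ref{buch}). In fields of bounded class number it shows that every period is comparable to the regulator. Some dependence on $h$ is necessary, since there are well known infinite families of cubic fields whose principal period is one.

The theorem rests on an upper bound of the correct order for the number of ideals of norm a little below $\sqrt D$. When $K$ has no quadratic subfield, such a bound is obtained by putting Shiu's theorem \cite{shiu} together with Stark's results on exceptional zeros \cite{stark}. To our knowledge the same combination is used in \cite{prime} to prevent escape of mass. If $\zeta_K$ has an exceptional zero, then Shiu's bound is too large. We recover the missing factor by running the method of Erd\H{o}s \cite{erdos} and Shiu in the quadratic subfield to which the zero belongs. This step uses Siegel's theorem, and it is the only source of ineffective constants in Theorem \ref{order}.

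\subsection{L\'evy's law}

The ideal classes of $K$ determine a probability measure $\mu_K$ on the space of unimodular lattices of rank $n$. We call a sequence of fields of a fixed signature {\em equidistributed} if these measures converge weakly to Haar measure. For $0<y\leq1$, let $P(y)$ be the probability that a primitive vector of norm $y$ in a random unimodular lattice is a minimum of that lattice. The precise definitions are given in Section \ref{minima}. The {\em L\'evy constant} $L=L(r_1,r_2)$ of the signature is defined by
\begin{equation}\label{Ldef}
\frac1L=\frac{2^{r_1-1}(2\pi)^{r_2}}{\zeta(n)}\int_0^1P(y)\,dy .
\end{equation}
If $\fr$ is reduced then $\fr^{-1}$ is an integral ideal, and we set $y(\fr)=N(\fr^{-1})/\sqrt D$.

\begin{thm}\label{levy}
Along an equidistributed sequence of fields the following hold.
\begin{itemize}
\item[{\rm (i)}] $\Pi(K)\sim 2hR/(wL)$.
\item[{\rm (ii)}] For every $\epsilon>0$, all but $o(h)$ classes satisfy $|w\Pi(C)/R-2/L|\leq\epsilon$.
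\item[{\rm (iii)}] The numbers $y(\fr)$, with $\fr$ reduced, have a limiting distribution whose density is proportional to $P$.
\end{itemize}
\end{thm}

For the signature $(2,0)$, formula (\ref{Ldef}) gives $\pi^2/(12\log2)$ and the distribution in Part (iii) is that of Doeblin and Lenstra. In the cubic case we can appeal to the equidistribution theorem of Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{elmv}.

\begin{thm}\label{cubic}
Fix $B\geq2$. Let $K$ run through the totally real cubic fields, or through the complex cubic fields in which some prime $p\leq B$ splits completely. Then, as $D\rightarrow\infty$, the conclusions of Theorem \ref{levy} hold, and in particular
\begin{equation*}
\frac{hR}{\Pi(K)}\longrightarrow L .
\end{equation*}
In the complex case $L=1.135256974\ldots$ is the constant of Cheung and Chevallier for best approximations in the Euclidean plane.
\end{thm}

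In a complex cubic field the period of the principal class is the period of Voronoi's continued fraction for the ring of integers.

\begin{cor}\label{voronoi}
Let $\epsilon>0$ and $L=L(1,1)$. Order the complex cubic fields by discriminant. Outside a set of density zero,
\begin{equation*}
\left|\frac{hR}{\Pi(K)}-L\right|<\epsilon ,
\end{equation*}
and $|R/\Pi(C)-L|<\epsilon$ for all but at most $\epsilon h$ classes $C$. The same is true of the fields $\QQ(\sqrt[3]{q})$, for all primes $q$ outside a set of relative density zero.
\end{cor}

We do not prove the asymptotic formula for all number fields, nor do we remove the splitting condition from Theorem \ref{cubic}. The asymptotic statements apply to a prescribed class, such as the principal one, only when the class number is bounded. Theorem \ref{order} and Corollary \ref{each} are free of these restrictions.

\subsection{The structure of the paper}

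In Section \ref{minima} we express the period as an integral over a compact torus orbit, and we bound the regulator in terms of the norms of the reduced ideals. Section \ref{ideals} contains the estimate for ideals of small norm, followed by the proofs of Theorem \ref{order} and Corollary \ref{each}. The asymptotic results are proved in Section \ref{law}.

\section{Minima and Torus Orbits}\label{minima}

\subsection{Lattices, ideals and minima}\label{setup}

Let $V=\RR^{r_1}\times\CC^{r_2}$, with coordinates $v_1,\ldots,v_{r+1}$. Put $n_i=1$ for a real coordinate and $n_i=2$ for a complex one, and set
\begin{equation*}
\|v\|=\max_i|v_i|,\qquad N(v)=\prod_i|v_i|^{n_i}.
\end{equation*}
We use Lebesgue measure on the real factors and twice Lebesgue measure on the complex ones. Let $X$ be the space of lattices of covolume one in $V$, and let $\mu$ be its $\text{SL}(V)$-invariant probability measure.

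The hyperplane $H=\{t\in\RR^{r+1}\,|\,\sum n_it_i=0\}$ acts on $V$ and on $X$ by $a_tv=(e^{t_i}v_i)$. Give it the measure $dt=d(n_1t_1)\cdots d(n_rt_r)$. The compact group $M=\{v\,|\,|v_i|=1\text{ for all }i\}$ acts by coordinatewise multiplication. For $N(v)\neq0$ define $\ell(v)\in H$ by
\begin{equation*}
\ell(v)_i=\log|v_i|-\frac1n\log N(v).
\end{equation*}
Then $\ell(a_tv)=\ell(v)+t$.

A vector $v\in\Lambda$ with $N(v)\neq0$ is a {\em minimum} of the lattice $\Lambda\in X$ if no nonzero $u\in\Lambda$ has $|u_i|<|v_i|$ for all $i$. Minima are primitive, and they are carried to minima by $H$ and $M$. Let $\lambda(\Lambda)$ be the least value of $\|u\|$ for nonzero $u\in\Lambda$. Since the unit ball has volume $2^{r_1}(2\pi)^{r_2}\geq2^n$, Minkowski's theorem shows that $\lambda(\Lambda)\leq1$ and that $N(v)\leq1$ for every minimum $v$.

Fix an identification of $K\otimes\RR$ with $V$. A fractional ideal $\fa$ in the class $C$ gives the lattice
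\begin{equation*}
\Lambda_\fa=(\sqrt D\,N\fa)^{-1/n}\fa\in X .
\end{equation*}
The unit group $U$ acts freely on its minima. The homomorphism $\ell:U\rightarrow H$ has a kernel of order $w$, and its image is a lattice of covolume $R$. The map $\alpha\mapsto\fr=\alpha^{-1}\fa$ is a bijection from the $U$-orbits of minima of $\fa$ to the reduced ideals in $C$. If $v\in\Lambda_\fa$ corresponds to $\alpha$, then
\begin{equation}\label{normy}
N(v)=y(\fr).
\end{equation}

The orbit of $\Lambda_\fa$ under $M\times H$ is compact and depends only on $C$. Let $\mu_C$ be its invariant probability measure, and let $\mu_K=h^{-1}\sum_C\mu_C$.

For $v\neq0$, the lattices in $X$ which contain $v$ as a primitive vector form a homogeneous space of the stabilizer of $v$ in $\text{SL}(V)$. Let $\mu_v$ be its invariant probability measure. When $N(v)=y>0$ we define
\begin{equation*}
P(y)=\mu_v\{\Lambda\,|\,v\text{ is a minimum of }\Lambda\}.
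\end{equation*}
This depends only on $y$, because $M\times H$ is transitive on the vectors of norm $y$.

\subsection{A function that counts minima}\label{section}

The lattices having a minimum with $\ell(v)=0$ form a cross-section for the action of $H$. We count the visits to it by thickening it and integrating. This is the device used for cusp excursions of geodesics in \cite{nakada, strat, haas}; cross-sections in spaces of lattices are used in a similar way in \cite{cc1, sw}.

\begin{lemma}\label{bounded}
If $v$ is a minimum of $\Lambda\in X$ with $\max_i|\ell(v)_i|\leq1$, then $\|v\|\leq e^2\lambda(\Lambda)$. There are at most $(2e^2+1)^n$ such minima.
\end{lemma}

\begin{proof}
Let $u$ be a shortest vector. Since $v$ is a minimum, $|v_i|\leq|u_i|\leq\lambda(\Lambda)$ for some $i$. The absolute values of the coordinates of $v$ differ by a factor of at most $e^2$, which proves the first assertion. The open balls of radius $\lambda(\Lambda)/2$ about the points of $\Lambda$ are disjoint, and the second assertion follows by comparing volumes.
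\end{proof}

Fix a continuous function $\varphi\geq0$ on $H$ with integral one, supported where $\max|t_i|\leq1$. For a continuous function $g$ on $[0,1]$ define
\begin{equation*}
\Phi_g(\Lambda)=\sum_{v}\varphi(\ell(v))\,g(N(v)),
\end{equation*}
the sum being over the minima of $\Lambda$. Let $X_0$ be the set of lattices in which $|u_i|\neq|v_i|$ for all $i$ whenever $u\neq\pm v$. Its complement is a countable union of null sets, so $\mu(X_0)=1$.

\begin{prop}\label{count}
The function $\Phi_g$ is bounded, and it is continuous at every point of $X_0$. Furthermore,
\begin{equation}\label{orbitint}
\int\Phi_g\,d\mu_C=\frac wR\sum_{\fr\in C\ \text{\rm reduced}}g(y(\fr))
\end{equation}
and
\begin{equation}\label{haarint}
\int\Phi_g\,d\mu=\frac{2^{r_1}(2\pi)^{r_2}}{\zeta(n)}\int_0^1g(y)P(y)\,dy .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{bounded} the function is bounded, and only vectors with $\|v\|\leq e^2$ contribute to it. Whether such a vector is a minimum is decided by comparing its coordinates with those of the finitely many other lattice vectors in the same ball. For $\Lambda\in X_0$ all the comparisons among vectors $u\neq\pm v$ of length at most $e^2+1$ are strict, so they are unchanged by a small perturbation of $\Lambda$. This proves the continuity.

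Since $\Phi_g$ is $M$-invariant, the left side of (\ref{orbitint}) is
\begin{equation*}
\frac1R\int_{H/\ell(U)}\ \sum_v\varphi(\ell(v)+t)\,g(N(v))\,dt,
\end{equation*}
where $v$ runs over the minima of $\Lambda_\fa$. On unfolding the integral, the $U$-orbit of $v$ contributes $(w/R)\,g(N(v))\int_H\varphi\,dt$. Now use (\ref{normy}).

The unfolding that proves Siegel's mean value theorem \cite{siegel} gives
\begin{equation*}
\int_X\sum_{v\in\Lambda\ \text{primitive}}f(v,\Lambda)\,d\mu
=\frac1{\zeta(n)}\int_V\int f(v,\Lambda)\,d\mu_v\,dv
\end{equation*}
for nonnegative measurable $f$. Hence the left side of (\ref{haarint}) equals
\begin{equation*}
\frac1{\zeta(n)}\int_V\varphi(\ell(v))\,g(N(v))\,P(N(v))\,dv .
\end{equation*}
The image of $dv$ under $v\mapsto(N(v),\ell(v))$ is $2^{r_1}(2\pi)^{r_2}\,dy\,dt$, and (\ref{haarint}) follows.
\end{proof}

\noindent{\bf Remark.} With $g=1$, formula (\ref{orbitint}) recovers Buchmann's upper bound $\Pi(C)\ll R$, and (\ref{haarint}) reads $\int\Phi_1\,d\mu=2/L$. This integral is positive. Indeed, a shortest vector of a lattice in $X_0$ is a minimum, so $\int_H\Phi_1(a_t\Lambda)\,dt>0$ for every $\Lambda\in X_0$.

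\subsection{Covering the orbit by simplices}

The next lemma shows that a class can have a short period only if it contains reduced ideals with small $y(\fr)$.

\begin{lemma}\label{cover}
For every ideal class $C$,
\begin{equation*}
R\leq\frac1{r!}\sum_{\fr\in C\ \text{\rm reduced}}\left(\log\frac1{y(\fr)}\right)^r .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\fa\in C$. For a minimum $v$ of $\Lambda_\fa$ put $\Delta_v=\{t\in H\,|\,\|a_tv\|\leq1\}$. In the coordinates $s_i=-n_i(t_i+\log|v_i|)$ this is the simplex
\begin{equation*}
s_i\geq0,\qquad\sum_i s_i=\log\frac1{N(v)},
\end{equation*}
so its measure is $(\log(1/N(v)))^r/r!$.

Given $t\in H$, choose $v\in\Lambda_\fa$ so that $a_tv$ is a shortest vector of $a_t\Lambda_\fa$. Then $v$ is a minimum, and $t\in\Delta_v$ because $\lambda\leq1$. Thus the simplices cover $H$. Since $\Delta_{uv}=\Delta_v-\ell(u)$ for $u\in U$, one simplex from each $U$-orbit suffices to cover $H/\ell(U)$. Comparing measures and using (\ref{normy}) proves the lemma.
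\end{proof}

\section{The Number of Ideals of Small Norm}\label{ideals}

For a number field $F$, let $I_F(x)$ be the number of nonzero integral ideals of norm at most $x$, and let $\rho_F$ be the residue of $\zeta_F$ at $1$. The object of this section is the following estimate.

\begin{prop}\label{small}
If $K$ has degree $n\geq3$ and $D^{2/5}\leq x\leq D^{1/2}$, then
\begin{equation*}
I_K(x)\ll\rho_K\,x .
\end{equation*}
\end{prop}

There are only finitely many fields of degree $n$ and bounded discriminant, so in proving the proposition we shall assume that $D$ is large in terms of $n$.

\subsection{Partial Euler products}

Let $F$ be a subfield of $K$. For $y\geq2$ define
\begin{equation*}
Z_F(y)=\prod_{p\leq y}\ \prod_{\fp|p}\left(1-\frac1{N\fp}\right)^{-1}.
\end{equation*}
The logarithm of the factor of $\zeta_F(s)$ at a rational prime $p$ has the form $\sum_{j\geq1}b(p^j)/(jp^{js})$, where $0\leq b(p^j)\leq n$. It therefore follows from the estimates of Mertens that
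\begin{equation}\label{mertens}
1\leq\frac{Z_F(y')}{Z_F(y)}\ll\left(\frac{\log y'}{\log y}\right)^n\qquad(2\leq y\leq y'),
\end{equation}
and that
\begin{equation}\label{euler}
\zeta_F\left(1+\frac1{\log D}\right)\asymp Z_F(D).
\end{equation}

An integral ideal is {\em $y$-smooth} if all prime factors of its norm are at most $y$, and {\em $y$-rough} if all of them are at least $y$. The next lemma is an instance of Rankin's method.

\begin{lemma}\label{rankin}
Let $A\geq1$, $y\geq e^{4A}$ and $W\geq1$. Then the $y$-smooth ideals of $F$ satisfy
\begin{equation*}
\sum_{N\fa\geq W}\frac1{N\fa}\ \ll_{A}\ Z_F(y)\exp\left(-A\frac{\log W}{\log y}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Put $\eta=A/\log y\leq1/4$. The sum is at most
\begin{equation*}
W^{-\eta}\prod_{p\leq y}\prod_{\fp|p}(1-N\fp^{\eta-1})^{-1}.
\end{equation*}
The logarithm of the ratio of this product to $Z_F(y)$ is at most
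\begin{equation*}
n\sum_{p\leq y}\sum_{j\geq1}\frac{p^{j\eta}-1}{jp^j}
\leq ne^A\eta\sum_{p\leq y}\frac{\log p}p+n\sum_p\sum_{j\geq2}p^{-3j/4}\ll_A1 .\qedhere
\end{equation*}
\end{proof}

Apply the lemma with $A=1$ to the $y^c$-smooth ideals of norm at least $y$. If $c=c(n)>0$ is small and $y$ is large, they account for at most half of $Z_F(y^c)$. In view of (\ref{mertens}) this gives
\begin{equation}\label{harmonic}
\sum_{N\fa<y}\frac1{N\fa}\gg Z_F(y)\qquad(y\geq2),
\end{equation}
the case of bounded $y$ being trivial.

\subsection{The exceptional subfield}

We use two results of Stark \cite[Lemmas 3 and 8]{stark}. First, $\zeta_K$ has at most one zero in the region
\begin{equation*}
\text{Re}\,s\geq1-\frac1{4\log D},\qquad|\text{Im}\,s|\leq\frac1{4\log D},
\end{equation*}
and such a zero is real and simple. Second, if $\zeta_K(\beta)=0$ and
\begin{equation}\label{beta}
1-\frac1{4\,n!\log D}\leq\beta<1,
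\end{equation}
then $K$ has a quadratic subfield $k$ with $\zeta_k(\beta)=0$. If there is a zero satisfying (\ref{beta}), fix such a subfield $k$. Otherwise put $k=\QQ$.

\begin{lemma}\label{residue}
With this choice of $k$,
\begin{equation*}
\rho_K\gg\rho_k\,\frac{Z_K(D)}{Z_k(D)} .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\sigma_0=1+1/\log D$. For $F=K$ or $k$ and $1<\sigma\leq\sigma_0$, the Hadamard factorization gives
\begin{equation}\label{hadamard}
\frac{\zeta_F'}{\zeta_F}(\sigma)+\frac1{\sigma-1}=\sum_\varrho\text{Re}\,\frac1{\sigma-\varrho}+O(\log D).
\end{equation}
Here $\varrho$ runs over the nontrivial zeros of $\zeta_F$, and every term of the sum is positive. Since $\zeta_K'(\sigma_0)<0$, the sum for $F=K$ and $\sigma=\sigma_0$ is $O(\log D)$.

Every zero $\varrho$ of $\zeta_K$, other than a zero satisfying (\ref{beta}), has $|1-\varrho|\gg1/\log D$. For such a zero $|\sigma-\varrho|\gg|\sigma_0-\varrho|$, and consequently
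\begin{equation*}
\text{Re}\,\frac1{\sigma-\varrho}\ll\text{Re}\,\frac1{\sigma_0-\varrho}.
\end{equation*}
These zeros therefore contribute $O(\log D)$ to (\ref{hadamard}) throughout the interval $1<\sigma\leq\sigma_0$.

Let $G=\zeta_K/\zeta_k$, and subtract formula (\ref{hadamard}) for $k$ from the formula for $K$. The poles cancel, the zero $\beta$ cancels if it is present, and the other zeros of $\zeta_k$ enter with a negative sign. Thus $G'/G\leq O(\log D)$ on $(1,\sigma_0]$. Integrating gives $G(\sigma_0)\ll G(1)=\rho_K/\rho_k$, and the lemma follows from (\ref{euler}).
\end{proof}

Let $d$ be the absolute value of the discriminant of $k$. If $k$ is quadratic then $n\geq4$ and $d^{n/2}$ divides $D$. In all cases, then,
\begin{equation}\label{dsmall}
d\leq D^{1/2}.
\end{equation}
Siegel's theorem states that $\rho_k\gg_\epsilon d^{-\epsilon}$ for every $\epsilon>0$. Together with (\ref{mertens}) and Lemma \ref{residue} it yields
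\begin{equation}\label{siegelbound}
\frac{\rho_k}{Z_k(D)}\gg D^{-1/300},\qquad\rho_K\gg D^{-1/300}.
\end{equation}

\subsection{Sieving in the subfield}

Because of (\ref{dsmall}), the ideals of $k$ can be counted accurately in the range we need. Set $z=D^{1/100}$.

\begin{lemma}\label{sieve}
Let $2\leq y\leq z$ and $Y\geq D^{1/3}$. The number of $y$-rough ideals of $k$ of norm at most $Y$ is $O(\rho_kY/Z_k(y))$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{polya}
I_k(u)=\rho_ku+O(D^{1/8}u^{1/2}\log D)\qquad(u\geq1).
\end{equation}
This is clear for $k=\QQ$. Otherwise $I_k(u)=\sum_{ab\leq u}\chi(a)$ for a primitive quadratic character $\chi$ of conductor $d$. By the P\'olya--Vinogradov inequality the partial sums of $\chi$ are $O(Q)$, where $Q=d^{1/2}\log d$. Splitting the sum at $a=a_0$ gives $I_k(u)=L(1,\chi)u+O(a_0+uQ/a_0)$. Take $a_0=(uQ)^{1/2}$ and use (\ref{dsmall}).

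Now apply Selberg's upper bound sieve \cite[Section 6.5]{ik} to the ideals of $k$ of norm at most $Y$, with weights supported on the squarefree ideals of norm less than $y$. A $y$-rough ideal is prime to all of these. The number of ideals divisible by $\fd$ is $I_k(Y/N\fd)$, so by (\ref{polya}) the local density is $1/N\fd$. The main term of the sieve is $\rho_kY/J$, where
\begin{equation*}
J=\sum_{\substack{N\fd<y\\ \fd\ \text{squarefree}}}\ \prod_{\fp|\fd}\frac1{N\fp-1}
\geq\sum_{N\fd<y}\frac1{N\fd}\gg Z_k(y)
\end{equation*}
by (\ref{harmonic}). The weights have absolute value at most one, and there are at most $I_k(z)^2\ll z^2(\log D)^2$ pairs of them. The remainder is therefore
\begin{equation*}
\ll z^2D^{1/8}Y^{1/2}(\log D)^3\ll YD^{-1/50}.
\end{equation*}
By (\ref{siegelbound}) this is $O(\rho_kY/Z_k(y))$.
\end{proof}

The lemma can be transferred to $K$. The norm of an ideal $\fe$ of $K$ is also the norm of the ideal $N_{K/k}\fe$ of $k$. Moreover, at most $n^{\Omega(m)}$ ideals of $K$ have norm $m$, where $\Omega$ counts prime factors with multiplicity. If $m\leq D$ has no prime factor less than $y$, then $\Omega(m)\leq\log D/\log y$. Hence, for $2\leq y\leq z$ and $D^{1/3}\leq Y\leq D$,
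\begin{equation}\label{roughK}
\#\{\fe\subset\mathcal O_K\,|\,\fe\text{ is $y$-rough},\ N\fe\leq Y\}\ll n^{\log D/\log y}\,\frac{\rho_kY}{Z_k(y)} .
\end{equation}

\subsection{Proof of Proposition \ref{small}}

Let $\fa$ be an ideal of $K$ with $z<N\fa\leq x$. List its prime factors with multiplicity, in such an order that the rational primes below them do not decrease. Write $\fa=\fc\fe$, where $\fc$ is the longest initial product of norm at most $z$. Let $p$ be the rational prime below the first factor of $\fe$. Then
\begin{equation}\label{split}
\fc\text{ is $p$-smooth},\qquad\fe\text{ is $p$-rough},\qquad zp^{-n}<N\fc\leq z .
\end{equation}

For $j\geq1$ put $y_j=z^{1/(2nj)}$, and put $y_0=\infty$. We say that $\fa$ has {\em type} $j$ if $y_{j+1}\leq p<y_j$. If $j\geq1$, then (\ref{split}) shows that $N\fc>z^{1/2}$.

Fix $j$ with $y_{j+1}\geq2$, and fix $\fc$. We have $x/N\fc\geq D^{1/3}$ and $\log D/\log y_{j+1}=200n(j+1)$. By (\ref{roughK}) and (\ref{mertens}), the number of choices of $\fe$ for an ideal of type $j$ is at most
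\begin{equation}\label{choices}
c_0^{\,j+1}\,\frac{\rho_k\,x}{Z_k(D)\,N\fc},
\end{equation}
where $c_0\geq2$ depends only on $n$. Now set $A=\log(2c_0)$. There are two cases to consider.

\begin{itemize}
\item[{\rm 1.}] Suppose that $p\geq e^{8A}$. For type $0$, the sum of $1/N\fc$ over all possible $\fc$ is at most $Z_K(D)$. For type $j\geq1$ we have $y_j>e^{8A}$ and $y_{j+1}\geq y_j^{1/2}\geq2$. Lemma \ref{rankin}, with $y=y_j$ and $W=z^{1/2}$, then shows that the sum of $1/N\fc$ is
\begin{equation*}
\ll Z_K(D)\,e^{-Anj}\leq Z_K(D)\,(2c_0)^{-j}.
\end{equation*}
Combining this with (\ref{choices}) and Lemma \ref{residue}, the number of ideals in this case is
\begin{equation*}
\ll\rho_k\,x\,\frac{Z_K(D)}{Z_k(D)}\sum_{j\geq0}2^{-j}\ll\rho_K\,x .
\end{equation*}

\item[{\rm 2.}] Suppose that $p<e^{8A}$. Since $D$ is large, $N\fc>z^{1/2}$. The prime factors of $\fc$ belong to a set of $O(1)$ prime ideals, so there are at most $(\log D)^{O(1)}$ choices of $\fc$. For each of them the number of choices of $\fe$ is at most $I_K(xz^{-1/2})$. Comparison with the $n$-fold divisor function gives $I_K(u)\ll u(\log2u)^{n-1}$ for $u\geq1$. The number of ideals in this case is therefore $O(xD^{-1/300})$.
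\end{itemize}

The ideals of norm at most $z$ also number $O(xD^{-1/300})$. By (\ref{siegelbound}) this is $O(\rho_Kx)$, and the proof is complete.\qed

\subsection{The proofs of Theorem \ref{order} and Corollary \ref{each}}

The class number formula gives $\rho_K\sqrt D=2^{r_1}(2\pi)^{r_2}hR/w\ll hR$. We claim that
\begin{equation}\label{tail}
I_K(e^{-T}\sqrt D)\ll hR\,e^{-T/5}\qquad(T\geq0).
\end{equation}
If $e^{-T}\geq D^{-1/10}$, this follows at once from Proposition \ref{small}. If $D^{-1/2}\leq e^{-T}<D^{-1/10}$, the left side is at most $I_K(D^{2/5})\ll hRD^{-1/10}$, and $D^{-1/10}\leq e^{-T/5}$. If $e^{-T}<D^{-1/2}$, the left side is zero.

Let $T\geq1$. For each class $C$ put
\begin{equation*}
S(C)=\sum_{\substack{\fr\in C\ \text{reduced}\\ y(\fr)\leq e^{-T}}}\left(\log\frac1{y(\fr)}\right)^r .
\end{equation*}
The ideals $\fr^{-1}$ are integral and distinct. Grouping them according to the integer part of $\log(1/y(\fr))-T$ and using (\ref{tail}), we get
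\begin{equation}\label{sumS}
\sum_CS(C)\leq\sum_{j\geq0}(T+j+1)^r\,I_K(e^{-T-j}\sqrt D)\ll hR\,e^{-T/6}.
\end{equation}
On the other hand, Lemma \ref{cover} gives
\begin{equation*}
R\leq T^r\,\Pi(C)+S(C).
\end{equation*}
A class with $\Pi(C)<R/(2T^r)$ must therefore have $S(C)>R/2$. By (\ref{sumS}) there are at most $c_1he^{-T/6}$ such classes, where $c_1\geq1$ depends only on $n$. This is the second assertion of the theorem.

Taking $T=6\log(2c_1)$, we find that at least half of the classes have $\Pi(C)\gg R$. This proves the lower bound in (\ref{asymp}). The upper bound was noted in the remark following Proposition \ref{count}.

Finally, take $T=6\log(2c_1h)$. The number of exceptional classes is then at most $1/2$, so there are none. This proves Corollary \ref{each}.\qed

\section{L\'evy's Law for Number Fields}\label{law}

\subsection{Proof of Theorem \ref{levy}}

By Proposition \ref{count}, the function $\Phi_g$ is bounded and continuous $\mu$-almost everywhere. Hence $\int\Phi_g\,d\nu\rightarrow\int\Phi_g\,d\mu$ whenever the probability measures $\nu$ converge weakly to $\mu$. Applying this to $\mu_K$ and using (\ref{orbitint}) and (\ref{haarint}), we obtain
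\begin{equation*}
\frac{w}{hR}\sum_{\fr\ \text{reduced}}g(y(\fr))\longrightarrow\frac{2^{r_1}(2\pi)^{r_2}}{\zeta(n)}\int_0^1g(y)P(y)\,dy .
\end{equation*}
The choice $g=1$ gives Part (i), and dividing by this case gives Part (iii).

Suppose that Part (ii) fails. Then, along a subsequence, there are sets $\mathcal C$ of at least $\delta h$ classes, with $\delta>0$ fixed, on which $w\Pi(C)/R-2/L$ is always greater than $\epsilon$ or always less than $-\epsilon$. Let $\nu$ be the average of the measures $\mu_C$ over $\mathcal C$. Since $\nu\leq\mu_K/\delta$, these measures form a tight family, and each of their limits is an $H$-invariant probability measure bounded by $\mu/\delta$.

As $r\geq1$, Moore's ergodicity theorem shows that $H$ acts ergodically on $(X,\mu)$. So the only limit is $\mu$, and $\int\Phi_1\,d\nu\rightarrow2/L$. By (\ref{orbitint}) this integral is the average of $w\Pi(C)/R$ over $\mathcal C$, which is a contradiction.\qed

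\subsection{Proof of Theorem \ref{cubic}}

We use the following case of \cite[Theorem 4.9]{elmv}, obtained by taking the toral sets of maximal orders and projecting them to the space of lattices. Let $K$ run through a sequence of cubic fields of one signature with $D\rightarrow\infty$, and suppose that a fixed place of $\QQ$ splits completely in all of them. Then $\mu_K\rightarrow\mu$.

For totally real fields the infinite place will serve. The complex fields in the statement fall into finitely many families, in each of which a fixed prime splits completely. Thus Theorem \ref{levy} applies, with $w=2$.

It remains to identify $L(1,1)$. Here $V=\RR\times\CC$, and $H$ is a line with the parameter $t_1$. Let $\mathcal S\subset X$ be the set of lattices in which the shortest vectors for $\|\cdot\|$ are exactly two pairs $\pm u$ and $\pm v$, with $|u_1|<|u_2|=|v_1|$ and $|v_2|<|v_1|$. Cheung and Chevallier \cite{cc1} prove that the denominators of the Euclidean best approximations to almost every point of $\RR^2$ satisfy $(\log q_m)/m\rightarrow L^*$, where $L^*$ is the mean return time to $\mathcal S$ in the parameter $t_1$. This formula is recalled in \cite[Section 2]{cc2}, with the time parameter $-t_1/2$, and the numerical value $L^*=1.135256974\ldots$ is given in the same paper. The normalization of the covolume plays no role.

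Let $\Lambda\in X_0$. If $u\neq\pm v$ are minima, then one of them has the smaller first coordinate and the other has the smaller second coordinate. It follows that $\|a_tu\|\leq\|a_tv\|$ holds on a half-line. Consequently the times at which $a_tv$ is a shortest vector form an interval. This interval contains $-\ell(v)$ in its interior, and its endpoints are consecutive returns to $\mathcal S$. Every shortest vector is a minimum, so the returns to $\mathcal S$ alternate with the times $-\ell(v)$, as $v$ runs over the minima up to sign.

By the ergodic theorem, for almost every $\Lambda$ the times $-\ell(v)$ have frequency $\frac12\int\Phi_1\,d\mu=1/L$, while the returns to $\mathcal S$ have frequency $1/L^*$. Therefore $L=L^*$.\qed\\

\noindent{\bf Remark.} According to the recent preprints \cite{prime, quartic, sextic}, the totally real fields of any prime degree $n\geq5$ are equidistributed, and so are those of degree four or six with no intermediate subfield. Granting these results, Theorem \ref{levy} gives $\Pi(K)\sim hR/L(n,0)$ for those fields as well. None of the theorems above depends on them.

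\subsection{Proof of Corollary \ref{voronoi}}

Call a field exceptional if one of the two conclusions of the corollary fails for it. By Theorem \ref{cubic}, for each $B$ only finitely many exceptional fields have a completely split prime $p\leq B$. It is therefore enough to show that the density of the fields with no such prime tends to zero as $B\rightarrow\infty$.

The Davenport--Heilbronn theorem with finitely many local conditions \cite{bst} says that, among the complex cubic fields ordered by discriminant, $p$ splits completely with density $p^2/(6(p^2+p+1))$, and that conditions at distinct primes are independent. The density in question is thus
\begin{equation*}
\prod_{p\leq B}\left(1-\frac{p^2}{6(p^2+p+1)}\right),
\end{equation*}
which tends to zero.

A prime $p\equiv1\pmod3$ with $p\neq q$ splits completely in $\QQ(\sqrt[3]q)$ exactly when $q$ is a cube modulo $p$. By the prime number theorem for arithmetic progressions, the primes $q$ for which this happens for no $p\leq B$ have relative density $(2/3)^m$, where $m$ is the number of primes $p\leq B$ with $p\equiv1\pmod 3$. This also tends to zero.\qed

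\end{document}
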